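\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage{mathabx}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Corr}{Corr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ovot}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{A short proof of the equivariant Eilenberg-Watts theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

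\begin{abstract}
Let a locally compact quantum group $\G$ act on von Neumann algebras $A$ and $B$. A theorem of J.\ De Ro identifies the category $\Corr^\G(A,B)$ of equivariant correspondences with the category of normal $\Rep(\G)$-module $*$-functors $\Rep^\G(B)\to\Rep^\G(A)$, and with three variants of it. We give a short proof that handles the four cases at once. The point is that a module functor extends to all $B$-linear operators, equivariant or not, after which Rieffel's generator argument applies. We also give a short proof of the $\Rep(\hat\G)$-module version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

For von Neumann algebras $A$ and $B$, Rieffel's version of the Eilenberg-Watts theorem \cite{Rie74} says that every normal $*$-functor $\Rep(B)\to\Rep(A)$ is Connes fusion with an $A$-$B$-correspondence. The reason is that such a functor is determined by what it does to one faithful representation of $B$ and its commutant.

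Suppose now that a locally compact quantum group $\G$ acts on $A$ and $B$. De Commer and De Ro \cite{DCDR24} introduced the category $\Corr^\G(A,B)$ of equivariant correspondences, and De Ro \cite{DR25a} considered the functor
\begin{equation}\label{intro}
P:\Corr^\G(A,B)\to\Fun_{\Rep(\G)}(\Rep^\G(B),\Rep^\G(A)):\mG\mapsto\mG\boxtimes_B-.
\end{equation}
He proved that $P$ is an equivalence, first for compact $\G$ \cite[Theorem 4.5]{DR25a} and then in general \cite[Theorem 3.8]{DR25b}. The general result includes three variants, in which $\Rep^\G(-)$ is replaced by $\Rep(-\rtimes\G)$, or $\Rep(\G)$ by $\Rep(L^\infty(\check\G))$, or both.

The proof in \cite{DR25b} is the only one we know of for general $\G$. It first treats one variant for integrable actions, by constructing a correspondence between the crossed products and descending from it. Integrability is then removed by equivariant Morita theory. The other three cases are reached through two extension theorems, one for module structures and one for natural transformations.

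In this paper we prove the four statements by one direct argument (see Theorem \ref{main1}), in which none of these stages occurs. A $B$-linear operator $x:\mH\to\mH'$ between equivariant representations gives an \emph{equivariant} operator
\[\gamma(x)=U_{\mH'}^*(x\otimes1)U_\mH:\mH\otimes L^2(\G)\to\mH'\otimes L^2(\G).\]
The operators of this form are singled out by an identity that every module functor $F$ preserves. Hence $F$ extends to all $B$-linear operators (Proposition \ref{extension}). For these operators, $X=L^2(B)\otimes L^2(\G)$ is a generator, so $F$ is determined by $F(X)$. Moreover, $B(L^2(\G))$ now acts on $F(X)$, so that $F(X)=\mG\otimes L^2(\G)$. The multiplicity space $\mG$ is the required correspondence.

Several ingredients have a history. For a finite group, the passage from $F$ to its extension is de-equivariantization, see \cite[Section 4]{DGNO10}. On the commutant of $B$ in $L^2(B)$, our formula for the extension is De Ro's formula for the right action of $B$ on $F(L^2(B))$. The use of Fell absorption to detect commutation with $L^\infty(\G)'$ is also taken from his work, see \cite[Theorem 3.5]{DR25a} and \cite[Proposition 3.3]{DR25b}. Tensoring with the regular representation and splitting it off afterwards is familiar from imprimitivity theory, e.g.\ \cite{Va05}. What we add is to define the extension on all $B$-linear operators between all objects, and to observe that it then encodes the module structure of $F$ as well.

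The last section, which is independent of Section \ref{sec3}, proves the companion equivalence
\[\Corr^\G(A,B)\simeq\Fun_{\Rep(\hat\G)}(\Rep(B),\Rep(A))\]
of \cite[Theorem 4.7]{DR25b} (see Theorem \ref{main2}). We use no result of \cite{DR25b}, and from \cite{DR25a} only the definition of \eqref{intro}. The description of the Drinfeld center of $\Rep(\G)$ in \cite{DR25b} is a separate matter, which we do not discuss.

\section{Preliminaries}

Representations and anti-representations of von Neumann algebras are unital, normal and $*$-preserving. The standard left and right actions of $B$ on $L^2(B)$ are $\pi_B$ and $\rho_B$, so $\pi_B(B)'=\rho_B(B)$. Spaces of intertwiners are denoted by $\sL$, decorated with the structure that is preserved. For a vector $\xi\in\mK$ and any Hilbert space $\mH$, we write
\[r_\xi:\mH\to\mH\otimes\mK:v\mapsto v\otimes\xi,\qquad l_\xi:\mH\to\mK\otimes\mH:v\mapsto\xi\otimes v.\]

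\subsection{Normal functors}
A $*$-functor between $W^*$-categories is \emph{normal} if it is normal on each endomorphism algebra. The next lemma is essentially \cite[Proposition 5.4]{Rie74}.

\begin{Lem}\label{generator}
Let $\mathscr{D}$ be a category whose objects are representations of $B$, possibly with extra structure, and whose morphisms are all the bounded $B$-linear operators. Let $X\in\mathscr{D}$ be faithful, and let $F,G:\mathscr{D}\to\Rep(A)$ be normal $*$-functors.
\begin{enumerate}
\item For $\mH\in\mathscr{D}$, the ranges of the operators $F(x)$, $x\in{}_B\sL(X,\mH)$, are total in $F(\mH)$.
\item The map $\eta\mapsto\eta_X$ is a bijection from $\Nat(F,G)$ onto the set of $T\in{}_A\sL(F(X),G(X))$ with $TF(x)=G(x)T$ for all $x\in{}_B\sL(X)$. If $\eta_X$ is unitary, then so is $\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $X$ is faithful, there are partial isometries $v_i\in{}_B\sL(X,\mH)$ with $\sum_iv_iv_i^*=1$. Normality gives $\sum_iF(v_i)F(v_i)^*=1$, whence (1) and the injectivity in (2). Given $T$, put $\eta_\mH=\sum_iG(v_i)TF(v_i)^*$. The sum converges strongly, since its terms are bounded by $\|T\|$ and have orthogonal supports and orthogonal ranges. For $x\in{}_B\sL(X,\mH)$,
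\[\eta_\mH F(x)=\sum_iG(v_i)TF(v_i^*x)=\sum_iG(v_iv_i^*)G(x)T=G(x)T.\]
So $\eta_X=T$, and $\eta$ is natural by (1). For the last claim, apply injectivity to $\eta^*\eta$ and $\eta\eta^*$.
\end{proof}

\subsection{Locally compact quantum groups}
We refer to \cite{KV03}, and we abbreviate
\[L=L^2(\G),\qquad M=L^\infty(\G),\qquad\hat M=L^\infty(\hat\G),\qquad\check M=L^\infty(\check\G)=\hat M'.\]
The unitary antipode is $R$. The multiplicative unitaries $V\in\check M\ovot M$, $W\in M\ovot\hat M$ and $\check V\in M'\ovot\check M$ implement the coproducts of $M$ and $\check M$:
\[\Delta(x)=V(x\otimes1)V^*=W^*(1\otimes x)W,\qquad\check\Delta(y)=V^*(1\otimes y)V=\check V(y\otimes1)\check V^*.\]
The first legs of $V$ and $\check V$ generate $\check M$ and $M'$ respectively, and $M\cap\hat M=\C1$.

An object $\mK$ of $\Rep(\G)$ is a Hilbert space with a unitary $U=U_\mK\in B(\mK)\ovot M$ such that $(\id\otimes\Delta)(U)=U_{12}U_{13}$. The tensor product $\mK\otop\mK'$ carries the unitary $U_{\mK,13}U_{\mK',23}$. We view $L$ as an object of $\Rep(\G)$ through $V$. The formulas for the coproducts give
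\begin{equation}\label{fell}
U_{12}U_{13}V_{23}=V_{23}U_{12},\qquad\check V_{12}V_{13}=V_{13}V_{23}\check V_{12}.
\end{equation}
Thus, for $\xi\in\mK$ and $\zeta\in L$, we have intertwiners
\begin{equation}\label{cd}
d_\xi:=U_\mK^*\,l_\xi\in\sL^\G(L,\mK\otop L),\qquad c_\zeta:=\check V\,r_\zeta\in\sL^\G(L,L\otop L).
\end{equation}
By Fell absorption, $\mK\otop L$ and $L\otop\mK$ are both isomorphic to a sum of $\dim\mK$ copies of $L$.

\subsection{Actions and equivariant correspondences}
For the rest of the paper, we fix actions $\alpha:A\to A\ovot M$ and $\beta:B\to B\ovot M$ of $\G$. The crossed product $B^\rtimes=B\rtimes\G$ is generated by $\beta(B)$ and $1\otimes\check M$. By \cite[Theorem 2.6(1)]{Va01}, $\beta(B)$ and $1\otimes B(L)$ generate $B\ovot B(L)$. Since $M\cap\hat M=\C1$, this can be written as
\begin{equation}\label{generate}
\big(\beta(B)\cup(1\otimes\check M)\cup(1\otimes M')\big)''=B\ovot B(L).
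\end{equation}

An object of $\Corr^\G(A,B)$ is a $\G$-representation $(\mG,U)$ with a representation $\pi$ of $A$ and an anti-representation $\rho$ of $B$ that commute and satisfy
\begin{equation}\label{cov}
U(\pi(a)\otimes1)U^*=(\pi\otimes\id)\alpha(a),\qquad U^*(\rho(b)\otimes1)U=(\rho\otimes R)\beta(b).
\end{equation}
Morphisms intertwine $\pi$, $\rho$ and $U$. We put $\Rep^\G(A)=\Corr^\G(A,\C)$. The canonical implementation $U_\beta$ of \cite{Va01} makes $L^2(B)$ an object of $\Corr^\G(B,B)$.

Let $\mG\in\Corr^\G(A,B)$ and $\mH\in\Rep^\G(B)$. The Connes fusion $\mG\boxtimes_B\mH$ is densely spanned by vectors $y\otimes_B\xi$ with $y\in\sL_B(L^2(B),\mG)$ and $\xi\in\mH$. Identify
\[(\mG\boxtimes_B\mH)\otimes L=(\mG\otimes L)\boxtimes_{B\ovot M}(\mH\otimes L),\qquad(y\otimes_B\xi)\otimes\zeta=(y\otimes1)\otimes_{B\ovot M}(\xi\otimes\zeta).\]
By \cite[Proposition 5.6]{DCDR24}, $\mG\boxtimes_B\mH$ becomes an object of $\Rep^\G(A)$ through
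\begin{equation}\label{fusion}
U_{\mG\boxtimes\mH}\big((y\otimes1)\otimes_{B\ovot M}v\big)=U_\mG(y\otimes1)U_\beta^*\otimes_{B\ovot M}U_\mH v,\qquad v\in\mH\otimes L.
\end{equation}
The map $y\otimes_B\xi\mapsto y\xi$ is a natural unitary isomorphism $\mG\boxtimes_BL^2(B)\cong\mG$ in $\Corr^\G(A,B)$.

\subsection{Module functors}
We suppress the associators of Hilbert spaces, and tensor categories need not have a unit. Let a $W^*$-tensor category $(\sT,\otimes)$ act on the right on $W^*$-categories $\mathscr{M}$ and $\mathscr{N}$, the actions being written $\lhd$. An object of $\Fun_\sT(\mathscr{M},\mathscr{N})$ is a normal $*$-functor $F$ with unitaries $S_{\mH,\mK}:F(\mH\lhd\mK)\to F(\mH)\lhd\mK$ in $\mathscr{N}$, natural in both variables, such that
\begin{equation}\label{module}
S_{\mH,\mK\otimes\mK'}=(S_{\mH,\mK}\otimes1)S_{\mH\lhd\mK,\mK'}.
\end{equation}
The morphism space $\Nat_\sT(F,G)$ consists of the natural transformations $\eta$ with
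\begin{equation}\label{modnat}
S^G_{\mH,\mK}\,\eta_{\mH\lhd\mK}=(\eta_\mH\otimes1)S^F_{\mH,\mK}.
\end{equation}

\section{The \texorpdfstring{$\Rep(\G)$}{Rep(G)}-module version}\label{sec3}

\subsection{The four module categories}
The category $\Rep(\G)$ acts on $\Rep^\G(B)$ by
\[\mH\lhd\mK=(\mH\otimes\mK,\ \pi_\mH(-)\otimes1,\ U_{\mH,13}U_{\mK,23}).\]
A representation $\kappa$ of $B^\rtimes$ gives the object $(\kappa\circ\beta,(\kappa\otimes\id)(V_{23}))$ of $\Rep^\G(B)$. As $\beta(B)$ and $1\otimes\check M$ generate $B^\rtimes$, this makes $\Rep(B^\rtimes)$ a full subcategory, closed under subobjects.

For $\mH\in\Rep^\G(B)$, the representation $z\mapsto U_\mH^*(\pi_\mH\otimes\id)(z)U_\mH$ of $B^\rtimes$ gives $\mH\lhd L$, by \eqref{fell}. It is faithful if $\pi_\mH$ is, and every representation embeds in a multiple of a faithful one. Therefore \emph{$\Rep(B^\rtimes)$ consists exactly of the subobjects of the objects $\mH\lhd L$}. Since $L\otop\mK\cong\mK\otop L$, it is stable under $\Rep(\G)$. For $B=\C$, we see that $\Rep(\check M)\subseteq\Rep(\G)$ is closed under $\otop$.

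Throughout this section, we fix any one of the four choices
\begin{equation}\label{choices}
\sT\in\{\Rep(\G),\Rep(\check M)\},\qquad(\sC_A,\sC_B)\in\big\{(\Rep^\G(A),\Rep^\G(B)),\ (\Rep(A^\rtimes),\Rep(B^\rtimes))\big\}.
\end{equation}
In each case $\sT$ contains $L$, and $\sC_B$ contains
\[X:=L^2(B)\lhd L.\]
Note that $B$ acts faithfully on $X$, with commutant ${}_B\sL(X)=\rho_B(B)\ovot B(L)$.

\subsection{From correspondences to functors}
As in \cite{DR25a}, a correspondence $\mG\in\Corr^\G(A,B)$ defines the module functor $F_\mG=\mG\boxtimes_B-:\Rep^\G(B)\to\Rep^\G(A)$, with
\[S_{\mH,\mK}(y\otimes_B(\xi\otimes\zeta))=(y\otimes_B\xi)\otimes\zeta.\]
Since $F_\mG(\mH\lhd L)\cong F_\mG(\mH)\lhd L$, it maps $\Rep(B^\rtimes)$ into $\Rep(A^\rtimes)$. By restriction we get, for each choice in \eqref{choices}, a functor
\[P:\Corr^\G(A,B)\to\Fun_\sT(\sC_B,\sC_A),\qquad P(\mG)=F_\mG,\quad P(s)_\mH=s\boxtimes_B1.\]

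\subsection{Extension to non-equivariant operators}
For a bounded operator $x:\mH\to\mH'$ between $\G$-representations, put
\[\gamma(x):=U_{\mH'}^*(x\otimes1)U_\mH:\mH\otimes L\to\mH'\otimes L.\]
The map $\gamma$ is linear, normal and injective, and it preserves products and adjoints. An operator $x$ is equivariant if and only if $\gamma(x)=x\otimes1$.

\begin{Lem}\label{image}
Let $\mH,\mH'\in\Rep^\G(B)$. Then $\gamma$ maps ${}_B\sL(\mH,\mH')$ onto the set of $z\in{}_B\sL^\G(\mH\lhd L,\mH'\lhd L)$ such that
\begin{equation}\label{test}
(z\otimes1)(1\otimes c_\zeta)=(1\otimes c_\zeta)z,\qquad\zeta\in L.
\end{equation}
\end{Lem}

\begin{proof}
Let $z:\mH\otimes L\to\mH'\otimes L$ be any bounded operator, and put $z'=U_{\mH'}zU_\mH^*$. By \eqref{cov}, $z$ is $B$-linear if and only if $z'$ intertwines $\pi_\mH\otimes\id$ and $\pi_{\mH'}\otimes\id$ on $\beta(B)$. By \eqref{fell}, $z$ is equivariant if and only if $z'_{12}$ commutes with $V_{23}$, that is, $z'$ commutes with $1\otimes\check M$. Finally, \eqref{test} says that $z_{12}$ commutes with $\check V_{23}$. This means that $z$, or equivalently $z'$, commutes with $1\otimes M'$.

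By \eqref{generate}, the three conditions together say that $z'$ intertwines $\pi_\mH\otimes\id$ and $\pi_{\mH'}\otimes\id$ on all of $B\ovot B(L)$. This holds exactly when $z'=x\otimes1$ with $x\in{}_B\sL(\mH,\mH')$.
\end{proof}

Let $\widetilde{\sC}_B$ be the category with the objects of $\sC_B$ and with all bounded $B$-linear operators as morphisms.

\begin{Prop}\label{extension}
Let $F\in\Fun_\sT(\sC_B,\sC_A)$. There is a unique normal $*$-functor $\tF:\widetilde{\sC}_B\to\Rep(A)$ that agrees with $F$ on objects and satisfies
\begin{equation}\label{def}
\gamma(\tF(x))=S_{\mH',L}\,F(\gamma(x))\,S_{\mH,L}^*,\qquad x\in{}_B\sL(\mH,\mH').
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\tF(x)=F(x)$ if $x$ is equivariant.
\item $\tF(r_\xi)=S_{\mH,\mK}^*r_\xi$ for $r_\xi:\mH\to\mH\lhd\mK$, where $\mK\in\sT$ and $\xi\in\mK$.
\item $\gamma(\tF(x))=(\tF\otimes\id)(\gamma(x))$ for $x\in{}_B\sL(\mH)$, where we view $\gamma(x)\in{}_B\sL(\mH)\ovot B(L)$.
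\end{enumerate}
\end{Prop}

\begin{proof}
For $\mH,\mH'\in\sC_B$, $\mK,\mK'\in\sT$ and a morphism $z:\mH\lhd\mK\to\mH'\lhd\mK'$ in $\sC_B$, write $F[z]=S_{\mH',\mK'}F(z)S_{\mH,\mK}^*$. This operation preserves products and adjoints. Naturality of $S$ gives $F[1\otimes f]=1\otimes f$ for morphisms $f$ of $\sT$. Naturality and \eqref{module} give $F[z\otimes1]=F[z]\otimes1$, where $z\otimes1:\mH\lhd(\mK\otop L)\to\mH'\lhd(\mK'\otop L)$.

Hence, if $z$ satisfies \eqref{test}, then so does $F[z]$. By Lemma \ref{image}, applied first to $B$ and then to $A$, we have $F[\gamma(x)]=\gamma(\tF(x))$ for a unique $A$-linear operator $\tF(x)$. The properties of $\gamma$ show that $\tF$ is a normal $*$-functor.

(1) If $x$ is equivariant, then $F[\gamma(x)]=F[x\otimes1]=F(x)\otimes1=\gamma(F(x))$.

(2) We have $\gamma(r_\xi)=U_{\mK,23}^*U_{\mH,13}^*(r_\xi\otimes1)U_\mH=1\otimes d_\xi$, and the same holds with $F(\mH)$ in place of $\mH$. Since $d_\xi$ is a morphism of $\sT$ by \eqref{cd}, and $S_{\mH,\mK}$ is equivariant, \eqref{module} gives
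\[\gamma(\tF(r_\xi))=S_{\mH\lhd\mK,L}F(1\otimes d_\xi)S_{\mH,L}^*=(S_{\mH,\mK}^*\otimes1)(1\otimes d_\xi)=\gamma(S_{\mH,\mK}^*r_\xi).\]

(3) Both sides have the same slices. Indeed, for $\xi,\zeta\in L$, (1) and (2) give
\[\tF(r_\xi^*\gamma(x)r_\zeta)=r_\xi^*S_{\mH,L}F(\gamma(x))S_{\mH,L}^*r_\zeta=r_\xi^*\gamma(\tF(x))r_\zeta.\qedhere\]
\end{proof}

Although $X$ need not generate $\sC_B$, we can now apply Lemma \ref{generator} to it in $\widetilde{\sC}_B$.

\begin{Prop}\label{nat}
Let $F,G\in\Fun_\sT(\sC_B,\sC_A)$. Then
\[\Nat_\sT(F,G)=\{\eta\in\Nat(\tF,\tG)\mid\eta_X\text{ is equivariant}\}.\]
Consequently, $\eta\mapsto\eta_X$ is a bijection from $\Nat_\sT(F,G)$ onto the set of $T\in{}_A\sL^\G(F(X),G(X))$ with $T\tF(x)=\tG(x)T$ for all $x\in{}_B\sL(X)$, and $\eta$ is unitary if $\eta_X$ is.
\end{Prop}

\begin{proof}
Consider bounded operators $\eta_\mH:F(\mH)\to G(\mH)$, not necessarily equivariant, that are natural for the morphisms of $\sC_B$ and satisfy \eqref{modnat}. By \eqref{def}, naturality for the morphism $\gamma(x)$ reads
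\begin{equation}\label{key}
(\eta_{\mH'}\otimes1)\gamma(\tF(x))=\gamma(\tG(x))(\eta_\mH\otimes1),\qquad x\in{}_B\sL(\mH,\mH').
\end{equation}
If $\eta\in\Nat_\sT(F,G)$, then $\eta_\mH\otimes1=\gamma(\eta_\mH)$ for all $\mH$, so \eqref{key} says that $\eta\in\Nat(\tF,\tG)$.

Conversely, let $\eta\in\Nat(\tF,\tG)$ with $\eta_X$ equivariant. By Proposition \ref{extension}(1), $\eta$ is natural for the morphisms of $\sC_B$. By Proposition \ref{extension}(2), naturality for the operators $r_\xi$ is \eqref{modnat}. So \eqref{key} holds, and for $x\in{}_B\sL(X,\mH)$ it gives
\[(\eta_\mH\otimes1)\gamma(\tF(x))=\gamma(\tG(x)\eta_X)=\gamma(\eta_\mH)\gamma(\tF(x)).\]
The ranges of the operators $\gamma(\tF(x))$ are total by Lemma \ref{generator}(1). Thus every $\eta_\mH$ is equivariant, and $\eta\in\Nat_\sT(F,G)$. The last assertion follows from Lemma \ref{generator}(2).
\end{proof}

\begin{Lem}\label{fusionext}
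For $\mG\in\Corr^\G(A,B)$, we have $\tF_\mG(x)=1\boxtimes_Bx$ for every morphism $x:\mH\to\mH'$ of $\widetilde{\sC}_B$.
\end{Lem}

\begin{proof}
In the notation of \eqref{fusion}, we have $S_{\mH,L}(y\otimes_Bv)=(y\otimes1)\otimes_{B\ovot M}v$ and $(1\boxtimes_Bx)\otimes1=1\boxtimes_{B\ovot M}(x\otimes1)$. Since $U_{\mH'}\gamma(x)=(x\otimes1)U_\mH$, the operators
\[U_{\mG\boxtimes\mH'}\,S_{\mH',L}\,(1\boxtimes_B\gamma(x))\qquad\text{and}\qquad((1\boxtimes_Bx)\otimes1)\,U_{\mG\boxtimes\mH}\,S_{\mH,L}\]
both send $y\otimes_Bv$ to $U_\mG(y\otimes1)U_\beta^*\otimes_{B\ovot M}(x\otimes1)U_\mH v$. So $1\boxtimes_Bx$ satisfies \eqref{def}.
\end{proof}

We identify $F_\mG(X)\cong(\mG\boxtimes_BL^2(B))\lhd L\cong\mG\lhd L$ in $\Rep^\G(A)$, by $y\otimes_B(\xi\otimes\zeta)\mapsto y\xi\otimes\zeta$. Then, for $b\in B$, $w\in B(L)$ and morphisms $s$ of $\Corr^\G(A,B)$,
\begin{equation}\label{model}
F_\mG(X)=\mG\lhd L,\qquad\tF_\mG(\rho_B(b)\otimes w)=\rho_\mG(b)\otimes w,\qquad P(s)_X=s\otimes1.
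\end{equation}

\subsection{From functors to correspondences}
At the object $X$, every module functor has the form \eqref{model}.

\begin{Prop}\label{split}
Let $F\in\Fun_\sT(\sC_B,\sC_A)$. There are $\mG=(\mG,\pi,\rho,U)\in\Corr^\G(A,B)$ and a unitary isomorphism $F(X)\cong\mG\lhd L$ in $\Rep^\G(A)$ under which $\tF(\rho_B(b)\otimes w)=\rho(b)\otimes w$ for all $b\in B$ and $w\in B(L)$.
\end{Prop}

\begin{proof}
The map $w\mapsto\tF(1\otimes w)$ is a representation of $B(L)$. So we may write $F(X)=\mG\otimes L$ as a Hilbert space, with $\tF(1\otimes w)=1\otimes w$. The operators $\pi_{F(X)}(a)$ and $\tF(\rho_B(b)\otimes1)$ commute with each other and with $1\otimes B(L)$. They therefore equal $\pi(a)\otimes1$ and $\rho(b)\otimes1$ for an $A$-$B$-correspondence $(\mG,\pi,\rho)$.

Since $U_X=U_{\beta,13}V_{23}$, we have $\gamma(\rho_B(b)\otimes w)=V_{23}^*\,((\rho_B\otimes R)\beta(b))_{13}\,w_2\,V_{23}$. Thus Proposition \ref{extension}(3) becomes
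\begin{equation}\label{splitting}
U_{F(X)}^*(\rho(b)\otimes w\otimes1)U_{F(X)}=V_{23}^*\,((\rho\otimes R)\beta(b))_{13}\,w_2\,V_{23}.
\end{equation}
For $b=1$, this says that $U_{F(X)}V_{23}^*$ commutes with every $w_2$. Hence $U_{F(X)}=U_{13}V_{23}$ for a unitary $U\in B(\mG)\ovot M$.

As $U_{F(X)}$ and $V$ are representations, $(\id\otimes\Delta)(U)_{134}V_{23}V_{24}=U_{13}V_{23}U_{14}V_{24}=U_{13}U_{14}V_{23}V_{24}$, so $U$ is one as well. The first identity in \eqref{cov} follows from the same identity for $F(X)$, because $V_{23}$ commutes with $\pi(a)\otimes1\otimes1$. The second is \eqref{splitting} with $w=1$.
\end{proof}

\subsection{The equivalence}

\begin{Theorem}[{\cite[Theorem 3.8]{DR25b}}]\label{main1}
For each of the four choices in \eqref{choices}, the functor
\[P:\Corr^\G(A,B)\to\Fun_\sT(\sC_B,\sC_A)\]
is an equivalence of categories. If $L^2(B)\in\sC_B$, in particular if $\sC_B=\Rep^\G(B)$, a quasi-inverse is given by $Q(F)=F(L^2(B))$ and $Q(\eta)=\eta_{L^2(B)}$. Here the right action $\rho_F$ of $B$ on $Q(F)$ is determined by
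\begin{equation}\label{Q}
\gamma(\rho_F(b))=S_{L^2(B),L}\,F((\rho_B\otimes R)\beta(b))\,S_{L^2(B),L}^*.
\end{equation}
\end{Theorem}

\begin{proof}
By Proposition \ref{nat} and \eqref{model}, evaluation at $X$ identifies $\Nat_\sT(F_\mG,F_{\mG'})$ with the set of $T\in{}_A\sL^\G(\mG\lhd L,\mG'\lhd L)$ such that $T(\rho_\mG(b)\otimes w)=(\rho_{\mG'}(b)\otimes w)T$ for all $b\in B$ and $w\in B(L)$. These are exactly the operators $s\otimes1=P(s)_X$ with $s\in{}_A\sL_B^\G(\mG,\mG')$. So $P$ is fully faithful.

Given $F$, Proposition \ref{split} and \eqref{model} provide $\mG$ and a unitary $F(X)\to F_\mG(X)$ in $\Rep^\G(A)$ that intertwines $\tF$ and $\tF_\mG$ on $\rho_B(B)\ovot B(L)={}_B\sL(X)$. By Proposition \ref{nat}, it extends to a unitary isomorphism $F\cong F_\mG$ of module functors. So $P$ is an equivalence.

Finally, let $L^2(B)\in\sC_B$. Since $(\rho_B\otimes R)\beta(b)=\gamma(\rho_B(b))$, the unique solution of \eqref{Q} is $\rho_F=\tF\circ\rho_B$. By Proposition \ref{nat}, the operators $Q(\eta)$ intertwine these right actions. By Lemma \ref{fusionext}, $Q(F_\mG)=\mG\boxtimes_BL^2(B)\cong\mG$, naturally in $\mG$. As every $F$ is unitarily isomorphic to some $F_\mG$, it follows that $Q$ takes values in $\Corr^\G(A,B)$. Since $Q\circ P\cong\id$, it is quasi-inverse to $P$.
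\end{proof}

\section{The \texorpdfstring{$\Rep(\hat\G)$}{dual}-module version}

Here the functors are already defined on all $B$-linear operators, so Lemma \ref{generator} applies directly.

\subsection{The module category}
We recall some facts from \cite{Kus01}. Objects $\mK\in\Rep(\hat\G)$ correspond to non-degenerate representations $\phi_\mK$ of $C_0^u(\G)$. We use the tensor product $\obot$ given by $\phi_{\mK\obot\mK'}=(\phi_\mK\otimes\phi_{\mK'})\Delta^u$. The reducing map $C_0^u(\G)\to M\subseteq B(L)$ defines an object $\hat L$, with endomorphism algebra $M'$. Every $\mK\obot\hat L$ is isomorphic to a multiple of $\hat L$. We write $L_0$ for $L$ with the trivial representation, so that $W$ is a morphism $\hat L\obot\hat L\to L_0\obot\hat L$.

Call a family of unitaries $u^\mK\in B(\mG\otimes\mK)$, $\mK\in\Rep(\hat\G)$, \emph{multiplicative} if it is natural in $\mK$ and $u^{\mK\obot\mK'}=u^\mK_{12}u^{\mK'}_{13}$. A $\G$-representation $(\mG,U)$ lifts uniquely to a unitary corepresentation $\mathbb{U}$ of $C_0^u(\G)$. Then $U^\mK:=(\id\otimes\phi_\mK)(\mathbb{U})$ is a multiplicative family with $U^{\hat L}=U$. The following converse isolates arguments from \cite[Proposition 4.6 and Section 5]{DR25b}.

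\begin{Lem}\label{families}
An operator $s:\mG\to\mG'$ intertwines multiplicative families $u$ and $v$ as soon as it intertwines $u^{\hat L}$ and $v^{\hat L}$. For every multiplicative family $u$, the unitary $U=u^{\hat L}$ is a $\G$-representation, $u^\mK=U^\mK$ for all $\mK$, and $u^{L_0}=1$.
\end{Lem}

\begin{proof}
By naturality, $s$ intertwines $u$ and $v$ at every multiple of $\hat L$, hence at $\mK\obot\hat L$. So $s_1u^\mK_{12}u^{\hat L}_{13}=v^\mK_{12}v^{\hat L}_{13}s_1=v^\mK_{12}s_1u^{\hat L}_{13}$, and we can cancel $u^{\hat L}_{13}$.

The unitary $u^\C$ is idempotent, so $u^\C=1$, and $u^{L_0}=1$ by naturality. Naturality for $M'$ gives $U\in B(\mG)\ovot M$. Naturality for $W$ gives $W_{23}U_{12}U_{13}=U_{13}W_{23}$. Thus $U$ is a representation, and the first claim with $s=1$ gives $u^\mK=U^\mK$.
\end{proof}

By \cite[Section 4]{DCK24}, there is a unital normal $*$-homomorphism $\alpha^u:A\to A\ovot C_0^u(\G)^{**}$ such that $(\pi\otimes\id)\alpha^u(a)=\mathbb{U}(\pi(a)\otimes1)\mathbb{U}^*$ for all $(\mH,\pi,U)\in\Rep^\G(A)$. Following \cite{DR25b}, for $\mH\in\Rep(A)$ and $\mK\in\Rep(\hat\G)$ we now put
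\[\mH\lhd\mK=(\mH\otimes\mK,(\pi_\mH\otimes\phi_\mK)\alpha^u),\]
with $\phi_\mK$ extended normally. We reserve $\mH\otimes\mK$ for the amplification of $\mH$. Thus
\begin{equation}\label{lift}
U^\mK\in{}_A\sL(\mH\otimes\mK,\mH\lhd\mK)\qquad\text{for }(\mH,\pi,U)\in\Rep^\G(A).
\end{equation}
Applying this to the faithful representation $L^2(A)$ shows that $\lhd$ is associative and that $\pi_{\mH\lhd\hat L}=(\pi_\mH\otimes\id)\alpha$ for all $\mH\in\Rep(A)$.

\subsection{From module structures to representations}
Let $F:\Rep(B)\to\Rep(A)$ be a normal $*$-functor, and write $E=L^2(B)$. Then $\mG=F(E)$ is an $A$-$B$-correspondence, with $\rho=F\circ\rho_B$. We identify $F(E\otimes\mK)=\mG\otimes\mK$ in such a way that $F(r_\xi)=r_\xi$. Then $F$ acts on $\rho_B(B)\ovot B(\mK)$ as $F\otimes\id$, and natural transformations satisfy $\eta_{E\otimes\mK}=\eta_E\otimes1$.

\begin{Prop}\label{structures}
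The formula
\begin{equation}\label{US}
U^\mK=S_{E,\mK}F(U_\beta^\mK),\qquad\mK\in\Rep(\hat\G),
\end{equation}
defines a bijection between the $\Rep(\hat\G)$-module structures $S$ on $F$ and the $\G$-representations $U$ that make $\mG$ an equivariant correspondence. A natural transformation $\eta$ between two module functors satisfies \eqref{modnat} if and only if $\eta_E$ is equivariant.
\end{Prop}

\begin{proof}
Fix $\mK$, and apply Lemma \ref{generator} to $F(-\lhd\mK)$ and $F(-)\lhd\mK$. It shows that $u^\mK=S_{E,\mK}F(U_\beta^\mK)$ gives a bijection between natural unitaries $S_{-,\mK}$ and unitaries $u^\mK$ such that
\begin{equation}\label{conditions}
u^\mK\in{}_A\sL(\mG\otimes\mK,\mG\lhd\mK),\qquad u^{\mK*}(F(x)\otimes1)u^\mK=(F\otimes\id)\big(U_\beta^{\mK*}(x\otimes1)U_\beta^\mK\big)\quad(x\in\rho_B(B)).
\end{equation}
By the same lemma, naturality of $S$ in $\mK$ and the identities \eqref{module} and \eqref{modnat} can be tested at $\mH=E$. There, naturality of $S$ in $\mK$ is naturality of $u$, and \eqref{modnat} says that $\eta_E$ intertwines the families $u$ of the two functors. Moreover, naturality of $S_{-,\mK'}$, first for $U_\beta^\mK$ and then for the maps $r_\xi:E\to E\otimes\mK$, gives
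\[(S_{E,\mK}\otimes1)S_{E\lhd\mK,\mK'}F(U^\mK_{\beta,12}U^{\mK'}_{\beta,13})=u^\mK_{12}\,S_{E\otimes\mK,\mK'}F(U^{\mK'}_{\beta,13})=u^\mK_{12}u^{\mK'}_{13}.\]
So \eqref{module} says that $u^{\mK\obot\mK'}=u^\mK_{12}u^{\mK'}_{13}$. Lemma \ref{families} now proves the claim about $\eta$. It also shows that module structures correspond to the representations $U$ for which $u^\mK=U^\mK$ satisfies \eqref{conditions} for all $\mK$.

For $\mK=\hat L$, the conditions \eqref{conditions} are precisely \eqref{cov}. It remains to see that they then hold for every $\mK$. The first one is \eqref{lift}. The second one passes from $\hat L$ to its multiples, so it holds at $\mK\obot\hat L$. Put $z=U_\beta^{\mK*}(x\otimes1)U_\beta^\mK\in\rho_B(B)\ovot B(\mK)$. Using the condition at $\mK\obot\hat L$ and then at $\hat L$, we find
\[U_{13}^*U_{12}^{\mK*}F(x)_1U^\mK_{12}U_{13}=(F\otimes\id\otimes\id)(U_{\beta,13}^*z_{12}U_{\beta,13})=U_{13}^*(F\otimes\id)(z)_{12}U_{13}.\]
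Cancelling $U_{13}$ gives the condition at $\mK$.
\end{proof}

\subsection{The equivalence}
For a module functor $F$, let $\hat Q(F)$ be the equivariant correspondence $F(E)$ of Proposition \ref{structures}, and put $\hat Q(\eta)=\eta_E$. Taking $\mK=L_0$ in \eqref{US} shows that $S_{E,L_0}$ is our identification $F(E\otimes L)=F(E)\otimes L$. So the representation on $\hat Q(F)$ is $S_{E,\hat L}F(U_\beta)S_{E,L_0}^*$.

For $\mG\in\Corr^\G(A,B)$, identify $\mG\boxtimes_BE=\mG$, and let $\hat P(\mG)$ be $\mG\boxtimes_B-$ with the module structure that corresponds to $U_\mG$. Explicitly, $S_{E,\mK}(y\otimes_Bv)=U_\mG^\mK(y\otimes1)U_\beta^{\mK*}v$. On morphisms put $\hat P(s)=s\boxtimes_B1$, which satisfies \eqref{modnat} by Proposition \ref{structures}. These formulas show that $\hat P$ and $\hat Q$ are the functors of \cite[Section 4]{DR25b}.

\begin{Theorem}[{\cite[Theorem 4.7]{DR25b}}]\label{main2}
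The functor $\hat P:\Corr^\G(A,B)\to\Fun_{\Rep(\hat\G)}(\Rep(B),\Rep(A))$ is an equivalence of categories, with quasi-inverse $\hat Q$.
\end{Theorem}

\begin{proof}
We have $\hat Q\circ\hat P\cong\id$ by construction. The functor $\hat Q$ is fully faithful by Lemma \ref{generator}(2) and the last assertion of Proposition \ref{structures}.
\end{proof}

\end{document}
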